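\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\title[Multiplicity for Gross--Pitaevskii equations: a short proof]
{A short proof of the multiplicity theorem for Gross--Pitaevskii equations on closed manifolds}
\author{Claude}
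\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corona, Nardulli, Oliver-Bonafoux and Orlandi bounded from below the number of
critical points of the Ginzburg--Landau energy with small prescribed momentum
on a closed manifold, in terms of the topology of the set where the velocity
field is largest. We give a short proof of their theorem. The analysis of the
isoperimetric problem in codimension two is replaced by one inequality,
obtained by cutting a filling along finitely many balls. The test maps are
explicit vortex rings whose momentum is increasing in the radius.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $N\ge3$, and
let $X\not\equiv0$ be a smooth vector field on $M$. We identify $X$ with a
$1$-form and assume that it is co-exact: $\star X=\dd Y$ for a smooth
$(N-2)$-form $Y$. For $\eps\in(0,1)$ and $u=u^1+iu^2\in W^{1,2}(M,\C)$, the
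\emph{energy} and the \emph{momentum} are
\[
E_\eps(u)=\int_M e_\eps(u)\,\dd v_g,\qquad
\Phi_X(u)=\frac1{2\pi}\int_M g(j(u),X)\,\dd v_g,
\]
where
\[
e_\eps(u)=\frac1{\pi|\log\eps|}\Big(\frac12|\nabla u|^2+\frac{W(u)}{\eps^2}\Big),
\qquad j(u)=u^1\dd u^2-u^2\dd u^1 .
\]
Write $E_{\eps,\phi}$ for the restriction of $E_\eps$ to
$\mathcal X_\phi=\{\Phi_X=\phi\}$. Its critical points solve, for some
$\lambda\in\R$, the Gross--Pitaevskii equation
\[
i\lambda|\log\eps|\,g(X,\nabla u)=\Delta u-\eps^{-2}\nabla W(u).
\]
Let $\Sigma\subset M$ be the set of maximum points of $|X|$. The potential
$W\colon\C\to[0,\infty)$ is of class $C^2$, with $W^{-1}(0)=\mathbb S^1$, and
need not be radial. We make the following assumptions.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\Sigma$ is a retract of one of its neighborhoods in $M$.
\item\label{A2} $\liminf_{|z|\to1}W(z)/(1-|z|)^2>0$.
\item\label{A3} $|D^2W(z)|\le C_W(1+|z|^{\ell-2})$ for some $C_W>0$ and
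$\ell\in[2,\frac{2N}{N-2})$.
\item\label{A4} $\nabla W(z)\cdot z\ge\alpha_W|z|^2$ for some $\alpha_W>0$ and
all large $|z|$.
\end{enumerate}
As usual, $\cat(Z)$ is the least number of open sets, each contractible in
$Z$, that cover a space $Z$. The sum of the $\mathbb Z_2$-Betti numbers of $Z$
is denoted by $\mathcal P_1(Z)$.

\begin{maintheorem}[\cite{CNOO}]\label{thm:main}
Assume \ref{A1}--\ref{A4}. There is $\phi^*>0$, depending only on $M,g,X$,
with the following property. For each $\phi\in(0,\phi^*)$ there is $\eps^*>0$,
depending on $M,g,X,W,\phi$, such that for all $\eps\in(0,\eps^*)$ the
functional $E_{\eps,\phi}$ has at least $\cat(\Sigma)$ critical points. If all
its critical points are non-degenerate, it has at least $\mathcal P_1(\Sigma)$.
\end{maintheorem}

\begin{remark}[On the statement]
In \cite{CNOO}, $\Sigma$ is assumed to be a strong deformation retract of a
tubular neighborhood, which implies \ref{A1}. Orientability is a standing
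assumption there; Remark~\ref{rem:orient} removes it. That paper also states
finer by-products, such as concentration at the scale $\phi^{1/(N-1)}$. They
are not part of the theorem, and we neither use nor reprove them.
\end{remark}

We keep the overall scheme of \cite{CNOO}, which is the photography method of
Benci and Cerami \cite{BC} (see \cite{ANP} for a survey of its use for
Allen--Cahn equations). Small vortex rings orthogonal to $X$, in the spirit of
\cite{BOS}, map $\Sigma$ into a low sublevel, and a barycenter of the energy
density maps that sublevel back. The simplification lies in how these two maps
are obtained.

For the barycenter one needs low energy maps to concentrate near one point of
$\Sigma$. In \cite{CNOO} this rests on Almgren's isoperimetric inequality
\cite{Alm}, an expansion of the isoperimetric profile, a decomposition of
cycles into connected components, and subadditivity estimates for series. It
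also uses a bound on the diameter of a component in terms of its mass, which
holds for curves but fails for long thin tubes when $N\ge4$. We replace all of
this by Proposition~\ref{prop:flux}, whose proof is the same in every
dimension. Cutting along a cover by small balls, with radii given by the coarea
formula, is a device of B\'erard and Meyer \cite{BM} in codimension one.
Selecting a single piece by convexity is familiar from Lions \cite{Lions} and,
for small isoperimetric regions, from Nardulli \cite{Nar}. We take barycenters
in an ambient Euclidean space, as in \cite{BBM}, so no Riemannian center of
mass is needed.

For the rings we allow a small fixed relative error in the energy. This removes
the second order expansions of \cite{CNOO}. The identity \eqref{eq:momentum}
shows that the momentum increases with the radius, so the constraint is met by
the intermediate value theorem, with no correction of the phase.

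The results we quote are Theorems~\ref{thm:gmt}, \ref{thm:LS} and
\ref{thm:ABO}. The first two are textbook material, and the third is the
Euclidean $\Gamma$-convergence theorem on which \cite{CNOO} also relies. No
result of \cite{CNOO} is used.

\subsection*{Organization of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:outline} fix notation and describe the
method. Sections~\ref{sec:PS} and~\ref{sec:gamma} treat compactness, for fixed
$\eps$ and as $\eps\to0$. The two maps are built in Sections~\ref{sec:photo}
and~\ref{sec:bary}, and Section~\ref{sec:proof} concludes.
Appendix~\ref{app} proves the inequality for the flux.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Facts from Geometric Measure Theory}
For a current $T$ we write $\Mass(T)$ for its mass, $\|T\|$ for its mass
measure, and $T\res A$ for its restriction to $A$. Let $\omega$ be the volume
of the unit ball of $\R^{N-1}$, and set
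\[
q=\frac{N-1}{N-2}>1,\qquad \gamma=(N-1)\,\omega^{1/(N-1)} .
\]
Thus a ball of volume $v$ in $\R^{N-1}$ has perimeter $\gamma v^{1/q}$.

\begin{theorem}[\cite{FF,Fed,Sim}]\label{thm:gmt}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Filling, \cite[4.4.2]{Fed}.)} There are $m_0,C_0>0$, depending
only on $(M,g)$, such that every integral $(N-2)$-cycle $S$ in $M$ with
$\Mass(S)\le m_0$ is the boundary of an integral current $T$ in $M$ with
$\Mass(T)\le C_0\Mass(S)^q$.
\item \textup{(Slicing, \cite[\S28]{Sim}.)} Let $T$ be an integral current and
$d$ a $1$-Lipschitz function. Then $T\res\{d<\rho\}$ is integral for a.e.\
$\rho$, and
$Z(\rho)=\partial(T\res\{d<\rho\})-(\partial T)\res\{d<\rho\}$ satisfies
$\int_\R\Mass(Z(\rho))\,\dd\rho\le\Mass(T)$.
\item \textup{(Sobolev form of the classical isoperimetric inequality.)} Every
$h\in BV(\R^{N-1})$ satisfies
$\int|h|^q\le\big(\gamma^{-1}\int|Dh|\big)^q$.
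\end{enumerate}
\end{theorem}

\subsection{Our Setting}
After rescaling $\phi$ we may assume $\max|X|=1$. Since $\star X=\dd Y$, the
field $X$ is divergence-free, and Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\Phi_X(u)=\frac1\pi\int_M J(u)\wedge Y,\qquad
J(u)=\dd u^1\wedge\dd u^2=\tfrac12\dd j(u).
\end{equation}
Integrating \ref{A4} along rays gives
\begin{equation}\label{eq:coercive}
\liminf_{|z|\to\infty}W(z)/|z|^2>0 .
\end{equation}

We fix a smooth embedding $M\subset\R^L$, while $B(p,r)$ always denotes a
geodesic ball of $M$. The constants $C$, and those implicit in $O(r)$, depend
only on $M,g,X$ and the embedding. In particular they do not depend on
$W,r,\phi,\eps$.

The radius $r$ ranges in $(0,r_0)$, where $r_0<1/2$ depends only on $M,g,X$. We
take $r_0$ so small that normal coordinates are defined on every $B(p,3r)$, and
that the factors $1+O(r)$ below lie in $[\frac12,2]$. In these coordinates
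\begin{equation}\label{eq:normal}
g_{ij}=\delta_{ij}+O(r),\qquad X^i=X^i(p)+O(r).
\end{equation}
Hence Euclidean and Riemannian masses and energies on $B(p,3r)$ agree up to a
factor $1+O(r)$.

\section{Outline of the proof}\label{sec:outline}

We use the following standard result of Lusternik--Schnirelmann and Morse
theory.

\begin{theorem}[\cite{Pal}, {\cite[Chapter I]{Chang}}]\label{thm:LS}
Let $E$ be a $C^2$ function on a closed smooth hypersurface of a Hilbert space.
Assume that $E$ is bounded below and satisfies the Palais--Smale condition, and
let $c$ be a regular value. Then $E^c=\{E\le c\}$ contains at least $\cat(E^c)$
critical points. If they are all non-degenerate, it contains at least
$\mathcal P_1(E^c)$.
\end{theorem}

Suppose that the identity of $\Sigma$ factors through $E^c$ up to homotopy.
Then $\cat(\Sigma)\le\cat(E^c)$, and the homology of $\Sigma$ injects into that
of $E^c$. So it suffices to find such a factorization for $E_{\eps,\phi}$. We
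work below the level
\begin{equation}\label{eq:level}
c(\phi)=(1+\sqrt r)\,\gamma\,\phi^{1/q},
\end{equation}
which is slightly larger than the perimeter of a flat disk with flux $\phi$
through a unit field. The parameters are chosen in the order $r$, $\phi$,
$\eps$.

\section{Functional setting}\label{sec:PS}

\begin{lemma}\label{lem:PS}
For $\phi>0$ and $\eps\in(0,1)$, the set $\mathcal X_\phi$ is a closed smooth
hypersurface of $H=W^{1,2}(M,\C)$. The functional $E_{\eps,\phi}$ is positive,
of class $C^2$, and satisfies the Palais--Smale condition.
\end{lemma}

\begin{proof}
Regard $H$ as a real Hilbert space and define $A\colon H\to H$ by
\[
\langle Au,v\rangle=\frac1\pi\int_M g(u^1\nabla v^2-u^2\nabla v^1,X)\,\dd v_g .
\]
This operator is symmetric because $\operatorname{div}X=0$, and compact because
$\|Au\|_H\le C\|u\|_{L^2}$. We have $\nabla\Phi_X(u)=Au$, and
$\langle Au,u\rangle=2\phi\ne0$ on $\mathcal X_\phi$. This proves the first
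claim. Positivity holds because locally constant maps have zero momentum.

We may assume $\ell>2$ in \ref{A3}. Then
$u\mapsto\int_M(\eps^{-2}W(u)-\frac12|u|^2)\,\dd v_g$ is $C^2$ on $L^\ell$, and
$H$ embeds compactly in $L^\ell$. So $E_\eps$ is $C^2$, and
$\pi|\log\eps|\nabla E_\eps=\mathrm{Id}+K$, where $K$ maps bounded sets to
precompact sets.

A Palais--Smale sequence $(u_n)$ is bounded by \eqref{eq:coercive}, and
satisfies $u_n+K(u_n)-\lambda_nAu_n\to0$ for some $\lambda_n\in\R$. Pairing
with $u_n$ shows that $(\lambda_n)$ is bounded. As $K$ and $A$ are compact, a
subsequence of $(u_n)$ converges.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:gamma}

To a map $u$ we associate the $(N-2)$-current
$S_u(\alpha)=\frac1\pi\int J(u)\wedge\alpha$, whose definition does not involve
the metric. The next theorem is the case of complex valued maps in
\cite[Theorem~1.1(i)]{ABO}; see also \cite{JS}.

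\begin{theorem}[Alberti, Baldo and Orlandi]\label{thm:ABO}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain with the Euclidean
metric. Let $W\ge0$ be continuous, vanish exactly on $\mathbb S^1$, and satisfy
\ref{A2} and \eqref{eq:coercive}. Suppose that $\eps_n\to0$ and
$\sup_n\int_\Omega e_{\eps_n}(u_n)<\infty$. Then, along a subsequence,
$S_{u_n}$ converges weakly to an integer rectifiable current $S$ without
boundary in $\Omega$, and
$\Mass(S)\le\liminf_n\int_\Omega e_{\eps_n}(u_n)$.
\end{theorem}

\begin{lemma}\label{lem:limit}
Let $\eps_n\to0$ and $u_n\in\mathcal X_\phi$, with $E_{\eps_n}(u_n)$ bounded.
Along a subsequence, $e_{\eps_n}(u_n)\,\dd v_g$ converges weakly to a measure
$\mu$, and there is an integral $(N-2)$-cycle $S$ in $M$ with $S(Y)=\phi$ and
$\|S\|\le\mu$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the measures converge, and apply
Theorem~\ref{thm:ABO} in finitely many coordinate balls covering $M$. By a
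partition of unity, a further subsequence of $S_{u_n}$ converges on $M$ to a
current $S$. Locally $S$ is integer rectifiable, with finite mass and no
boundary, so it is an integral cycle. By \eqref{eq:stokes}, $S(Y)=\phi$.

Let $\Omega\Subset B(p,r)$ be a smooth open set. Theorem~\ref{thm:ABO}, applied
to its components in normal coordinates, gives
$\|S\|(\Omega)\le(1+Cr)\mu(\overline\Omega)$. Letting $\Omega$ shrink to an
arbitrary compact set, we find $\|S\|\le(1+Cr)\mu$ as measures on $B(p,r)$.
Since $p$ is arbitrary, this holds on $M$. Now let $r\to0$.
\end{proof}

\section{Photography map}\label{sec:photo}

Fix a smooth nondecreasing function $\vartheta$ on $[0,\infty)$ with
$\vartheta(\rho)=\rho$ near $0$ and $\vartheta=1$ on $[1,\infty)$. For
$z=a+ib\in\C$ put
\[
F_\eps(z)=\vartheta\Big(\frac{|z|}\eps\Big)\frac z{|z|},\qquad
\varrho_\eps=\frac1\pi\det DF_\eps,\qquad
k_\eps(a+ib)=\int_a^\infty\varrho_\eps(a'+ib)\,\dd a' .
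\]
These functions are smooth, and $\varrho_\eps$ is a radial probability density
supported in $\{|z|\le\eps\}$. Hence $k_\eps$ is nonnegative and nonincreasing
in $a$, and it vanishes at distance greater than $\eps$ from the half-line
$(-\infty,0]$.

\begin{lemma}
For every Lipschitz map $w=w^1+iw^2\colon M\to\C$,
\begin{equation}\label{eq:momentum}
\Phi_X(F_\eps\circ w)=-\int_M k_\eps(w)\,g(\nabla w^2,X)\,\dd v_g .
\end{equation}
\end{lemma}

\begin{proof}
The $1$-form $\frac1{2\pi}j(F_\eps)+k_\eps\,\dd b$ on $\C$ has differential
$(\varrho_\eps+\partial_ak_\eps)\,\dd a\wedge\dd b=0$. So it equals $\dd h$ for
a smooth function $h$. Pull it back by $w$ and integrate against $X$. The term
$\dd(h\circ w)$ contributes zero, since $\operatorname{div}X=0$.
\end{proof}

\begin{proposition}\label{prop:photo}
There is $r_1>0$, depending only on $M,g,X$, with the following property. If
$r<r_1$ and $0<\phi<\frac12\omega(r/2)^{N-1}$, then for all small $\eps$ there
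is a continuous map $f\colon\Sigma\to\mathcal X_\phi$ such that, for every
$p\in\Sigma$,
\[
E_\eps(f(p))<c(\phi)\qquad\text{and}\qquad f(p)=1\ \text{ outside }B(p,2r).
\]
\end{proposition}

\begin{proof}
\emph{The rings.} For $p\in\Sigma$, write the points of $B(p,3r)$ as
$\exp_p(y+tX(p))$, with $y\perp X(p)$ and $t\in\R$. Let $\chi\colon M\to[0,1]$
be a fixed smooth function of the distance to $p$, equal to $1$ on $B(p,r)$ and
to $0$ outside $B(p,2r)$. For $s\in[0,r/2]$ define
\[
w_{p,s}=\chi\cdot\big(|y|-s-it\big)+1-\chi,\qquad u_{p,s}=F_\eps\circ w_{p,s}.
\]
The maps $w_{p,s}$ are uniformly Lipschitz. If $(p_n,s_n)\to(p,s)$, they
converge uniformly and their gradients converge off the null set $\{y=0\}$. By
dominated convergence, $(p,s)\mapsto u_{p,s}\in H$ is continuous.

Outside $B(p,r)$ the map $w_{p,s}$ avoids $(-\infty,0]$. Indeed, where it is
real, either $\chi=0$, or $t=0$ and $|y|\ge r>s$. By compactness it stays there
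at a distance at least $\delta_r>0$ from this half-line, uniformly in $p$ and
$s$. Take $\eps<\min\{\delta_r,r/4\}$. Then outside $B(p,r)$ we have
$k_\eps(w_{p,s})=0$ and $u_{p,s}=w_{p,s}/|w_{p,s}|$.

\emph{The momentum.} By \eqref{eq:momentum} and \eqref{eq:normal},
\begin{equation}\label{eq:ringflux}
\Phi_X(u_{p,s})=\int_{|y|^2+t^2<r^2}k_\eps(|y|-s-it)\,\Theta_p(y,t)\,\dd y\,\dd t,
\end{equation}
where $\Theta_p=g(\nabla t,X)\sqrt{\det g}=1+O(r)$ does not depend on $s$. The
function $k_\eps(|y|-s-it)$ vanishes unless $|y|\le s+\eps$ and $|t|\le\eps$,
so its support lies in the domain of integration. By Fubini's theorem its
integral is
\[
V(s)=\omega\int_\C(s+a)_+^{N-1}\varrho_\eps(a+ib)\,\dd a\,\dd b .
\]
Since $\varrho_\eps$ is radial, $V$ is strictly increasing, and
\[
\omega s^{N-1}\le V(s)\le\omega(s+\eps)^{N-1},
\]
the lower bound being Jensen's inequality. The integrand in
\eqref{eq:ringflux} is nondecreasing in $s$, and $\frac12\le\Theta_p\le2$. So
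$\Phi_X(u_{p,s})$ is strictly increasing in $s$ as well. It exceeds $\phi$ at
$s=r/2$, and at $s=0$ it is at most $2\omega\eps^{N-1}$, which is less than
$\phi$ for small $\eps$.

Hence there is a unique $s(p)$ with $\Phi_X(u_{p,s(p)})=\phi$. By uniqueness
and compactness it depends continuously on $p$, and \eqref{eq:ringflux} gives
\begin{equation}\label{eq:radius}
\omega\,s(p)^{N-1}\le V(s(p))\le(1+Cr)\,\phi .
\end{equation}
We set $f(p)=u_{p,s(p)}$.

\emph{The energy.} Let $C'$ denote constants that may depend also on $r$ and
$W$, but not on $p,s,\eps$. The region outside $B(p,r)$ contributes at most
$C'/|\log\eps|$ to $E_\eps(u_{p,s})$.

On $B(p,r)$ we compute in the Euclidean metric. There $w=|y|-s-it$ satisfies
$|w|\le1$, and the gradients of its two components are orthonormal. So
$\frac12|\nabla u_{p,s}|^2+\eps^{-2}W(u_{p,s})$ equals $1/(2|w|^2)$ where
$|w|\ge\eps$, and is at most $C'\eps^{-2}$ elsewhere. In cylindrical
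coordinates, the image of $\dd y\,\dd t$ under $w$ has density at most
\[
(N-1)\,\omega\,(s+|z|)^{N-2}\le(N-1)\,\omega\,s^{N-2}+C|z|,\qquad |z|\le1 .
\]
Since $\int_{\eps<|z|<1}\frac{\dd a\,\dd b}{2|z|^2}=\pi|\log\eps|$ and $1/|z|$
is integrable on the unit disk, we obtain
\[
E_\eps(u_{p,s})\le(1+Cr)\,(N-1)\,\omega\,s^{N-2}+\frac{C'}{|\log\eps|}.
\]
Now $(N-1)\omega s^{N-2}=\gamma(\omega s^{N-1})^{1/q}$, so \eqref{eq:radius}
yields
\[
E_\eps(f(p))\le(1+Cr)\,\gamma\,\phi^{1/q}+\frac{C'}{|\log\eps|}.
\]
Choose $r_1$ so that $Cr<\sqrt r$ for $r<r_1$. The right-hand side is then less
than $c(\phi)$ for all small $\eps$.
\end{proof}

\section{Barycenter map}\label{sec:bary}

Using the embedding $M\subset\R^L$, define
\[
\beta\colon\mathcal X_\phi\to\R^L,\qquad
\beta(u)=\frac1{E_\eps(u)}\int_M x\,e_\eps(u)(x)\,\dd v_g(x).
\]
This map is continuous, because $E_\eps>0$ on $\mathcal X_\phi$ and, by
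\ref{A3}, $u\mapsto e_\eps(u)$ is continuous from $H$ to $L^1$. Let
$\mathcal U_\sigma$ be the open $\sigma$-neighborhood of $\Sigma$ in $\R^L$.
Let $m_r>0$ be the constant of Proposition~\ref{prop:flux}, which depends only
on $M,g,r$.

\begin{proposition}\label{prop:bary}
For each $\sigma>0$ there is $r_\sigma>0$, depending only on $M,g,X,\sigma$,
with the following property. If $r<r_\sigma$, $\phi>0$ and $c(\phi)\le m_r$,
then $\beta\big(E_{\eps,\phi}^{c(\phi)}\big)\subset\mathcal U_\sigma$ for all
small $\eps$.
\end{proposition}

\begin{proof}
Fix $r$ and $\phi$ with $c(\phi)\le m_r$, and suppose that the conclusion
fails. Then there are $\eps_n\to0$ and $u_n\in\mathcal X_\phi$ with
$E_{\eps_n}(u_n)\le c(\phi)$ and $\beta(u_n)\notin\mathcal U_\sigma$. Take $S$
and $\mu$ from Lemma~\ref{lem:limit}. The total mass $m=\mu(M)$ is at most
$c(\phi)$, and it is positive because $S(Y)\ne0$. Thus $\beta(u_n)$ converges
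to $\bar x=m^{-1}\int x\,\dd\mu$, and $\bar x\notin\mathcal U_\sigma$.

Proposition~\ref{prop:flux} provides a point $p\in M$ such that, with
$\theta=\mu(B(p,2r))/m$,
\begin{equation}\label{eq:key}
\phi\le(m/\gamma)^q\big(|X(p)|\,\theta^{q-1}+Cr\big).
\end{equation}
By \eqref{eq:level} we have $(m/\gamma)^q\le(1+\sqrt r)^q\phi$, so
$|X(p)|\,\theta^{q-1}\ge1-C\sqrt r$. Both factors are at most $1$, and
therefore
\[
|X(p)|\ge1-C\sqrt r,\qquad \theta\ge1-C\sqrt r .
\]
The second inequality gives $|\bar x-p|\le Cr+C(1-\theta)\le C\sqrt r$.
Together with the first, this yields
\[
\sigma\le C\sqrt r+\max\big\{\dist_{\R^L}(x,\Sigma):x\in M,\ |X(x)|\ge1-C\sqrt r\big\}.
\]
The right-hand side does not involve $W$ or $\phi$, and by compactness it tends
to $0$ with $r$. This is a contradiction for all $r$ below some $r_\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

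The manifold $M$ is a neighborhood retract of $\R^L$. So by \ref{A1} there are
$\sigma>0$ and a retraction $\Pi\colon\mathcal U_\sigma\to\Sigma$. In
particular $\cat(\Sigma)$ and $\mathcal P_1(\Sigma)$ are finite.

Fix $r<\min\{r_0,r_1,r_\sigma\}$ so small that $|x-p|\le\sigma/2$ whenever
$x\in B(p,2r)$. Then fix $\phi^*>0$ with
\[
\phi^*\le\tfrac12\omega(r/2)^{N-1}\qquad\text{and}\qquad c(\phi^*)\le m_r .
\]
These choices depend only on $M,g,X$. Given $\phi\in(0,\phi^*)$, choose
$\eps^*$ so that Propositions~\ref{prop:photo} and~\ref{prop:bary} apply for
all $\eps<\eps^*$.

Let $\eps<\eps^*$. We may assume that $E_{\eps,\phi}$ has finitely many
critical points. It then has a regular value $c$ with
$\max_\Sigma(E_\eps\circ f)<c<c(\phi)$, and we have continuous maps
\[
\Sigma\xrightarrow{\ f\ }E_{\eps,\phi}^{c}\xrightarrow{\ \Pi\circ\beta\ }\Sigma .
\]
The energy density of $f(p)$ vanishes outside $B(p,2r)$, so
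$|\beta(f(p))-p|\le\sigma/2$. Hence
\[
(\tau,p)\mapsto\Pi\big((1-\tau)\,p+\tau\,\beta(f(p))\big),\qquad\tau\in[0,1],
\]
is a well defined homotopy from the identity of $\Sigma$ to
$\Pi\circ\beta\circ f$. It follows that
$\cat(E_{\eps,\phi}^c)\ge\cat(\Sigma)$ and
$\mathcal P_1(E_{\eps,\phi}^c)\ge\mathcal P_1(\Sigma)$. Both assertions now
follow from Lemma~\ref{lem:PS} and Theorem~\ref{thm:LS}. \qed

\begin{remark}[Non-orientable manifolds]\label{rem:orient}
Suppose that $M$ is not orientable and that $X$ is the codifferential of a
$2$-form. Orientation was needed only to reach \eqref{eq:key}. Lift the maps
$u_n$ to the oriented double cover, and apply Lemma~\ref{lem:limit} and
Proposition~\ref{prop:flux} there, requiring $2c(\phi)\le m_r$. The momentum
becomes $2\phi$, the total mass becomes $2m$, and $\theta$ becomes $\theta/2$.
So
\[
2\phi\le(2m/\gamma)^q\big(|X(p)|(\theta/2)^{q-1}+Cr\big),
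\]
which is \eqref{eq:key} with another constant $C$.
\end{remark}

\appendix
\section{A localized isoperimetric inequality for the flux}\label{app}

The Euclidean inequality below is known. Morgan and Salavessa
\cite[Proposition~4.1]{MS} derive it, for constant forms of any degree, from
Almgren's theorem. In degree $N-1$ a projection suffices.

\begin{lemma}\label{lem:flat}
Let $R$ be a compactly supported integral $(N-1)$-current in $\R^N$, and let
$\alpha$ be a constant $(N-1)$-form. Then
$R(\alpha)\le|\alpha|\,(\Mass(\partial R)/\gamma)^q$.
\end{lemma}

\begin{proof}
After a rotation, $\alpha=|\alpha|\,\dd x^1\wedge\dots\wedge\dd x^{N-1}$. The
orthogonal projection of $R$ onto $\R^{N-1}$ is an integral current of top
dimension. It is therefore given by an integer valued function $h\in BV$, and
$\int|Dh|\le\Mass(\partial R)$ because the projection is $1$-Lipschitz. As $h$
takes integer values, $R(\alpha)=|\alpha|\int h\le|\alpha|\int|h|^q$. Now apply
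Theorem~\ref{thm:gmt}(iii).
\end{proof}

\begin{proposition}\label{prop:flux}
For each $r\in(0,r_0)$ there is $m_r>0$, depending only on $M,g,r$, with the
following property. Let $S$ be an integral $(N-2)$-cycle in $M$, and let
$\mu\ge\|S\|$ be a Radon measure of total mass $m\in(0,m_r]$. Then there is
$p\in M$ such that
\[
S(Y)\le\Big(\frac m\gamma\Big)^q
\bigg(|X(p)|\Big(\frac{\mu(B(p,2r))}m\Big)^{q-1}+Cr\bigg).
\]
\end{proposition}

\begin{proof}
Cover $M$ by balls $B(p_1,r),\dots,B(p_n,r)$, and choose $m_r\le m_0$ so that
$C_0m_r^{q-1}\le r^2/n^2$. By Theorem~\ref{thm:gmt}(i) we can write
$S=\partial T$ with $\Mass(T)\le C_0m^q$. Then $S(Y)=T(\star X)$.

Apply Theorem~\ref{thm:gmt}(ii) to $T$ and the functions
$d_i=\min\{2r,\dist_g(\cdot,\{p_1,\dots,p_i\})\}$, and average over $(r,2r)$.
We find $\rho\in(r,2r)$ such that the restrictions of $T$ to the sets
$U_i=\{d_i<\rho\}$ are integral, and the slices $Z_i=Z_i(\rho)$ satisfy
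\[
\sum_{i=1}^n\Mass(Z_i)\le\frac nr\,\Mass(T)\le\frac{r\,m}n .
\]
Put $U_0=\emptyset$ and $Z_0=0$. The sets
$Q_i=U_i\setminus U_{i-1}\subset B(p_i,2r)$ form a partition of $M$, so the
numbers $\theta_i=\mu(Q_i)/m$ add up to $1$. The currents $T_i=T\res Q_i$ are
integral, with $\partial T_i=S\res Q_i+Z_i-Z_{i-1}$. Hence
\[
\Mass(\partial T_i)\le m\,(\theta_i+r/n).
\]

In normal coordinates at $p_i$, the form $\star X$ differs by $O(r)$ from a
constant form of norm $|X(p_i)|$. By \eqref{eq:normal} and
Lemma~\ref{lem:flat},
\begin{align*}
T_i(\star X)
&\le|X(p_i)|\,(m/\gamma)^q\big((1+Cr)(\theta_i+r/n)\big)^q+Cr\,\Mass(T_i)\\
&\le(m/\gamma)^q\big(|X(p_i)|\,\theta_i^q+Cr\,\theta_i+Cr/n\big)+Cr\,\Mass(T_i).
\end{align*}
We sum over $i$ and use $\sum_i\Mass(T_i)=\Mass(T)\le C_0m^q$. This gives, with
$C$ independent of $n$,
\[
S(Y)\le(m/\gamma)^q\Big(\sum_i|X(p_i)|\,\theta_i^q+Cr\Big)
\le(m/\gamma)^q\Big(\max_i|X(p_i)|\,\theta_i^{q-1}+Cr\Big).
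\]
Take $p=p_i$ for an index attaining the maximum, and recall that
$\theta_i\le\mu(B(p_i,2r))/m$.
\end{proof}

\end{document}
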